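\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\mM{\mathfrak{M}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\sS{\mathsf{S}}
\def\sW{\mathsf{W}}
\def\1{\mathbf{1}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{Strong Markov property and Dirichlet form\\ of the infinite Bose gas at zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ground state of $N$ interacting bosons defines a reversible diffusion process, which describes the evolution of the gas in imaginary time. We study its thermodynamic limit for a smooth repulsive pair potential of finite range, in any dimension, at any density and at any coupling strength. We prove that every limit process is strong Markov, and that it is the diffusion associated with the minimal gradient Dirichlet form of its one-time distribution. The generator of this form is the Hamiltonian of the infinite gas: whenever the particle distributions converge, so do the real-time correlation functions, and it governs their limits. No Gibbs property of the particle distribution and no uniqueness hypothesis is assumed.
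\end{abstract}

\section{Introduction}

Consider $N$ bosons on the torus $\T_L=\R^d/L\Z^d$ with the Hamiltonian
\begin{equation}\label{H}
H_N=-\frac12\sum_{i=1}^N\Delta_i+V,\qquad V(x)=\sum_{i<k}v_L(x_i-x_k),
\end{equation}
where $v_L$ is the periodization of a pair potential $v$. Let $E_N$ be the lowest eigenvalue and $\Psi_N>0$ the normalized ground state. The operator $K_N=\Psi_N^{-1}(H_N-E_N)\Psi_N$ is minus the generator of the stochastic differential equation (SDE)
\begin{equation}\label{SDE}
dX_i(t)=dB_i(t)+\nabla_i\log\Psi_N(X(t))\,dt,\qquad 1\le i\le N,
\end{equation}
driven by independent Brownian motions $B_i$. We call its stationary solution the {\it ground state process}.

Forgetting the labels and extending periodically, we obtain a process $\Xi(t)$ of point configurations in $\R^d$, with law $\P_N$ and one-time distribution $\mu_N$. In the thermodynamic limit $N/L^d\to\rho$ there are two candidates for the dynamics of the infinite gas. One is a limit point $\P$ of $\P_N$. The other is the diffusion constructed by a Dirichlet form from a limit point $\mu$ of $\mu_N$. It is not evident that they agree, or even that $\P$ is Markovian. The drift in (\ref{SDE}) is not explicit and depends on all the particles, so particles that disappear to infinity might leave a memory behind.

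Whether a ground state measure determines the Hamiltonian as its Dirichlet operator is a classical question for systems with infinitely many degrees of freedom. It goes back to Araki \cite{Ara}; see also \cite{AHS}, and \cite{Nel} for the role of the Markov property. For the Bose gas it is basic to the current algebra approach of Goldin, Grodnik, Powers and Sharp \cite{GGPS}, who treated the free gas, and of Menikoff \cite{Men}. Albeverio, Kondratiev and R\"ockner \cite{AKR} start from a classical Gibbs measure and take its Dirichlet operator as the definition of the Hamiltonian. If one starts instead from the potential $v$, compactness gives a time evolution only on a Hilbert space that may be larger than that of the limit state; see \cite[Section 6.3]{BR} for this difficulty at positive temperature.

The answer is known for impenetrable bosons on the line, whose limit process is Dyson's model and is determinantal \cite{Spo}. Katori and Tanemura \cite{KT} proved its Markov property. Osada and Tanemura \cite{OT} proved the strong Markov property and identified the Dirichlet form. General convergence theorems for interacting Brownian particles were given by Grothaus, Kondratiev and R\"ockner \cite{GKR} and by Kawamoto and Osada \cite{KO}. They concern measures of Gibbs type, and they identify the limit under a uniqueness hypothesis on the infinite system. To our knowledge no such information is available for the ground state of (\ref{H}).

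In this paper we settle the question for every smooth repulsive potential of finite range. We show that $\P$ is the diffusion of the Dirichlet form of $\mu$ (Theorem \ref{T1}), and that the operator of this form is the limit of $H_N-E_N$ (Theorem \ref{T2}). The argument rests on two facts.

\smallskip
\noindent (i) Applying a local quantum observable to the ground state produces a function of the configuration that is not local. Nevertheless, it lies in the closure of the local functions in the energy norm.

\noindent (ii) The Heisenberg equations for these functions determine the dynamics, provided the Hamiltonian is nonnegative.
\smallskip

For (i) we approximate the Dirichlet form by finite systems obtained by thinning $\mu$. They minimize the energy up to a surface term, and this forces an asymptotic Gibbs property on their paths. The step is a path space form of the passage from the variational principle to the Gibbs property \cite{LR}; for Gibbs equations of the Bose gas at positive temperature see \cite{BDM}. For (ii) we truncate a Dyson series and find that two solutions differ by $O(e^{-c/t})$ as $t\downarrow0$. As in the theory of Stieltjes vectors \cite{MM}, positivity of the energy makes such an estimate sufficient.

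Section 2 contains the notation and the statements. The proofs are in Section 3.

\section{Preliminaries and main results}

Throughout the paper $d\ge1$ and
\begin{equation}\label{v}
v\in C_c^\infty(\R^d),\qquad v(x)=v(-x)\ge0,\qquad v(0)>0 .
\end{equation}
Fix $R_0$ with $v(x)=0$ for $|x|\ge R_0$. We let $N\to\infty$ along a sequence, with $L=L_N$ and $N/L^d\to\rho\in(0,\infty)$. We regard $\Psi_N$ as a periodic function on $(\R^d)^N$. It is smooth, symmetric and translation invariant.

Let $\mM$ be the Polish space of locally finite sums of unit point masses on $\R^d$, with the vague topology, and write $\la\varphi,\xi\ra=\int\varphi\,d\xi$. The measure $\mu_N$ on $\mM$ is translation invariant with intensity $N/L^d$, so $\{\mu_N\}$ is tight. Passing to a subsequence, we assume that
\begin{equation}\label{conv}
\mu_N\to\mu\quad\text{weakly}.
\end{equation}
By Lemma \ref{L1} below, local particle numbers have all exponential moments, uniformly in $N$.

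A point $(x,\eta)$ of $\mM_j=(\R^d)^j\times\mM$, $j\ge0$, represents $j$ tagged particles and the remaining ones. For a function $u$ on $\mM_j$ put
\[
\sS u(\xi)=\sum_x u\Big(x,\xi-\sum_l\delta_{x_l}\Big),
\]
the sum being over ordered $j$-tuples of distinct particles of $\xi$. The Campbell measure $\mu^{[j]}$ is defined by $\int u\,d\mu^{[j]}=\int\sS u\,d\mu$. For $\mu_N$ we exclude tuples containing two periodic copies of one particle, and we remove all copies of the tagged particles from $\eta$. Thus
\[
\mu_N^{[j]}=\frac{N!}{(N-j)!}\Psi_N(x,y)^2\,dx\,dy,\qquad x\in(\R^d)^j,\ y\in\T_L^{N-j}.
\]

Let $\cD^{[j]}$ be the algebra of {\it local smooth functions} $g$ on $\mM_j$. By this we mean that for some compact $\Lambda\subset\R^d$, called a window, $g$ vanishes unless $x\in\Lambda^j$ and depends on $\eta$ only through its restriction to $\Lambda$. Moreover $g$ is smooth in the positions of all particles, and its derivatives of each order are bounded by a polynomial in $\eta(\Lambda)$. This algebra is dense in $L^2(\mu^{[j]})$. Define
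\[
\cE^{[j]}(g,g')=\frac12\int\sum_i\nabla_ig\cdot\nabla_ig'\,d\mu^{[j]},\qquad g,g'\in\cD^{[j]},
\]
where $i$ runs over all particles, tagged or not. We shall see that this form is closable. We denote the domain of its closure by $\cF^{[j]}$ and the associated nonnegative self-adjoint operator by $K^{[j]}$. The superscript is omitted when $j=0$.

\begin{thm}\label{T1}
Assume (\ref{v}) and (\ref{conv}). Then $(\cE,\cF)$ is a conservative, local, quasi-regular Dirichlet form on $L^2(\mu)$, and $\P_N$ converges weakly on $C([0,\infty),\mM)$ to the law of the associated diffusion with initial distribution $\mu$.
\end{thm}

The proof also gives the generator on $\cD$. It is the one formally associated with
\[
dX_i(t)=dB_i(t)+b\big(X_i(t),\Xi(t)-\delta_{X_i(t)}\big)\,dt,
\]
where $2b$ is the logarithmic derivative of $\mu$; see (\ref{ibp}) and (\ref{gen}).

To state the second theorem we use convergence in varying Hilbert spaces \cite{KS}. Let $m_k$ be measures on $\mM_j$ with $\int g\,dm_k\to\int g\,d\mu^{[j]}$ for $g\in\cD^{[j]}$. We say that $u_k\in L^2(m_k)$ converges {\it strongly} to $u\in L^2(\mu^{[j]})$ if
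\[
\inf_{g\in\cD^{[j]}}\Big(\|u-g\|+\limsup_k\|u_k-g\|\Big)=0 .
\]
Equivalently, $\la u_k,g\ra\to\la u,g\ra$ for all $g\in\cD^{[j]}$ and $\|u_k\|\to\|u\|$. The word {\it locally} means after multiplication by any $\varphi(x)\in C_c^\infty$. We need two elementary properties.

\smallskip
\noindent (S1) For sequences that are locally bounded in every $L^p$, $p<\infty$, truncation shows that approximation in measure suffices. Within this class, local strong convergence is therefore preserved by products and continuous substitutions. It is also preserved by $\sS$, if the supports in $x$ lie in a fixed compact set.

\noindent (S2) Let $K_k\ge0$ be self-adjoint on $L^2(m_k)$. Suppose that for each $f$ in an $L^2$-dense subspace of $\cD^{[j]}$, the spectral measure of $f$ for $K_k$ converges weakly to that for $K^{[j]}$. Then $F(K_k)u_k\to F(K^{[j]})u$ strongly whenever $u_k\to u$ strongly and $F$ is bounded and continuous. Indeed, for $u_k=f$ polarization gives the convergence of inner products, and $|F|^2$ gives that of norms.
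\smallskip

For an operator $A$ on $L^2((\R^d)^j)$ whose kernel is a Schwartz function, set
\begin{equation}\label{gamma}
\gamma_N(A)=\sS\big(A\Psi_N/\Psi_N\big),
\end{equation}
where $A$ acts on the tagged variables. Then $\gamma_N(A)\Psi_N$ is the result of applying to $\Psi_N$ the $j$-body observable with the periodized kernel of $A$.

\begin{thm}\label{T2}
Assume (\ref{v}) and (\ref{conv}).

\noindent{\rm (i)} For every such $A$, $\gamma_N(A)$ converges strongly to an element $\gamma(A)$ of the domain of $K$, and $K_N\gamma_N(A)\to K\gamma(A)$ strongly.

\noindent{\rm (ii)} If $u_N\to u$ strongly and $F$ is bounded and continuous on $[0,\infty)$, then $F(K_N)u_N\to F(K)u$ strongly. In particular, for bounded $f_0,\dots,f_n\in\cD$ and $t_1,\dots,t_n\in\R$,
\[
\la\Psi_N,f_0e^{it_1(H_N-E_N)}f_1\cdots e^{it_n(H_N-E_N)}f_n\Psi_N\ra
\to\int f_0e^{it_1K}f_1\cdots e^{it_nK}f_n\,d\mu .
\]
\end{thm}

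\begin{cor}\label{C}
Assume (\ref{v}) only. The family $\{\P_N\}$ is relatively compact, and each limit point is a reversible strong Markov process with continuous paths. Two limit points with the same one-time distribution coincide.
\end{cor}

We do not claim that the limit point $\mu$ is unique. Hard cores and singular potentials are not covered.

\section{Proof of theorems}

We take $L$ large and write $\Psi=\Psi_N$. Constants $C,c>0$ do not depend on $N$, nor on the parameters $R$ and $\lambda$ introduced later.

\subsection{Some properties of the ground states}

Let $E_n$ be the ground state energy of $n$ particles on the same torus. It is the same with or without the symmetry constraint. Since $v\ge0$, and since a particle can be added with a constant wave function,
\begin{equation}\label{add}
0\le E_{n+1}-E_n\le nL^{-d}\int v .
\end{equation}

\begin{lem}\label{L1}
For each $p>0$ and each unit cube $Q$, $\ \sup_N\int e^{p\xi(Q)}d\mu_N<\infty$.
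\end{lem}

\begin{proof}
On $\T_L$ let $w(x)=e^{-{\rm dist}(x,0)}$. For $n\le N$ put $G=\prod_{i\le n}w(x_i)^{1/2}$ and
\[
F_n=\frac{N!}{(N-n)!}\int G^2\Psi^2,\qquad Z=\sum_{i\le N}w(x_i).
\]
Let $V_n$ be the interaction among the first $n$ particles. We have $H_N\ge V_n+E_{N-n}$ and
\[
\la G\Psi,(H_N-E_N)G\Psi\ra=\frac12\int|\nabla G|^2\Psi^2\le n\int G^2\Psi^2 .
\]
By (\ref{add}), under the probability measure proportional to $G^2\Psi^2$ we have $V_n\le Cn$ with probability at least $1/2$.

If $m$ of the first $n$ particles are within distance $s\ge1$ of the origin, then $V_n\ge cm^2s^{-d}-Cm$, because $v(0)>0$. Take $s=c_1n^{1/d}$ with $c_1$ small and $n$ large. With probability at least $1/2$, at least $k=\lceil n/2\rceil$ of these particles are then at distance greater than $s$. Let $Z'$ be the part of $Z$ contributed by particles at distance greater than $s$. Translation invariance and Minkowski's inequality give $\|Z'\|_n\le\varepsilon_n\|Z\|_n$ in $L^n(\Psi^2)$, where $\varepsilon_n\to0$ does not depend on $N$. Hence for large $n$
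\[
F_n\le2^{n+1}\int Z^{n-k}(Z')^k\Psi^2\le\big(4\sqrt{\varepsilon_n}\,\|Z\|_n\big)^n .
\]
Since $w\le1$, we also have $F_n\ge\int(Z-n)_+^n\Psi^2$. It follows that $\|Z\|_n\le2n$ and $F_n\le(8n\sqrt{\varepsilon_n})^n$ for $n_1\le n\le N$, with $n_1$ independent of $N$. The bound on $\|Z\|_{n_1}$ controls the $F_n$ with $n<n_1$. Thus $\int\prod_i(1+pw(x_i))\Psi^2=\sum_{n\le N}p^nF_n/n!$ is bounded in $N$ for every $p$, which proves the lemma.
\end{proof}

\subsection{Path property of reversible particle systems}

Let $X$ be a stationary reversible Markov system of finitely many particles in $\R^d$ or $\T_L$, solving an SDE of the form $dX_i=dB_i+b_i(X)dt$. On the torus, displacements are measured along continuous lifts. Fix $r\ge R_0$ and let $n_i(s)$ be the number of points of $\Xi(s)$ within distance $r$ of $X_i(s)$. Put
\[
Y_i=1+\sup_{|s|\le2}|X_i(s)-X_i(0)|+\int_{-2}^2n_i(s)\,ds .
\]
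For a $j$-tuple $I$ of distinct labels, $X_I$ denotes the positions of these particles, and $X^I\in\mM_j$ is the configuration with these particles tagged. The next lemma uses the Lyons--Zheng decomposition \cite{LZ} in the manner of \cite[Lemma 3.6]{OT}.

\begin{lem}\label{L2}
Suppose that $\E e^{p\Xi(0)(Q)}\le C_p$ for all $p$ and all unit cubes $Q$. Then for all $p$, $|s|\le2$, and unit cubes $Q_1,\dots,Q_j$,
\[
\E\sum_I\1_{Q_1\times\dots\times Q_j}(X_I(0))\exp\Big(p\sum_{i\in I}(Y_i+n_i(s))\Big)\le C,
\]
where $C$ depends only on $d,j,p,r$ and the constants in the hypothesis.
\end{lem}

\begin{proof}
By H\"older's inequality it suffices to take $j=1$, and by reversibility to consider $s\in[0,2]$. Let $\tilde B$ be the Brownian motion driving $X(2-\cdot)$. Then
\[
X_i(s)-X_i(0)=\tfrac12\big(B_i(s)+\tilde B_i(2-s)-\tilde B_i(2)\big).
\]
Hence $\zeta_i:=\sup_{[0,2]}|X_i-X_i(0)|\le B_i^*+\tilde B_i^*$, where the star denotes the supremum of the modulus on $[0,2]$. With $w(x)=e^{-{\rm dist}(x,Q_1)}$ we have
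\[
w(X_i(0))\le w(X_i(0))^{1/2}w(X_i(s))^{1/2}e^{\zeta_i/2}.
\]
The Schwarz inequality gives
\begin{align*}
\Big(\E\sum_iw(X_i(0))e^{p\zeta_i}\Big)^2&\le\E\sum_iw(X_i(0))e^{(2p+1)B_i^*}\cdot\E\sum_iw(X_i(2))e^{(2p+1)\tilde B_i^*},\\
\Big(\E\sum_iw(X_i(0))e^{pn_i(s)}\Big)^2&\le\E\sum_iw(X_i(0))e^{\zeta_i}\cdot\E\sum_iw(X_i(s))e^{2pn_i(s)}.
\end{align*}
The first line is bounded because $B$ is independent of $X(0)$ and $\tilde B$ of $X(2)$. The second is then bounded by stationarity. Jensen's inequality handles $\int n_i(s)ds$.
\end{proof}

For $a\in(\R^d)^j$, let $U_a(x,\eta)$ be the change of the potential energy when the tagged particles are moved from $x$ to $x+a$. Define
\begin{equation}\label{M}
M_I^a=\exp\Big\{a\cdot(X_I(1)-X_I(0))-\frac{|a|^2}2-\int_0^1U_{(1-s)a}(X^I(s))\,ds\Big\}.
\end{equation}
For bounded $a$ and $r$ large enough, $|\log M_I^a|+|\nabla_a\log M_I^a|\le C\sum_{i\in I}Y_i$. On $\mM_j$ and $\mM_1$, respectively, put
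\[
r_N^a(x,y)=\frac{\Psi(x+a,y)}{\Psi(x,y)},\qquad b_N(x,y)=\nabla_x\log\Psi(x,y).
\]

\begin{lem}\label{L3}
For the ground state process, $r_N^a(X^I(0))=\E[M_I^a\mid X(0)]$. Hence $r_N^a$, $\nabla_ar_N^a$ and $b_N$ are locally bounded in every $L^p$, uniformly in $N$ and in bounded $a$. If $1\le j\le\lambda$ and $\partial^\kappa$ has order at most $2d$ in each of the $j$ tagged particles, then
\begin{equation}\label{der}
\lambda^{-|\kappa|}\frac{|\partial^\kappa\Psi|}{\Psi}(X^I(0))\le C^j\,\E\Big[\sum_{i\in I}e^{CY_i}\Bigm|X(0)\Big],
\end{equation}
with $C$ independent of $j$.
\end{lem}

\begin{proof}
Extend $a$ by zeros, and let $B$ be a Brownian motion starting from $x\in(\R^d)^N$. The Feynman--Kac and Cameron--Martin formulas give
\[
\Psi(x+a)=e^{E_N}\E\Big[e^{a\cdot(B(1)-x)-|a|^2/2-\int_0^1V(B(s)+(1-s)a)ds}\,\Psi(B(1))\Big].
\]
The law of (\ref{SDE}) has density $e^{E_N-\int_0^1V(B(s))ds}\Psi(B(1))/\Psi(x)$. This proves the formula, and the $L^p$ bounds follow from Lemmas \ref{L1} and \ref{L2}.

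The derivative $\partial_a^\kappa M_I^a$ at $a=0$ is a sum over the partitions of the $k=|\kappa|$ differentiations. Each block contributes one derivative of $\log M_I^a$. Blocks involving three or more particles contribute zero, so only derivatives of $v$ of order at most $4d$ occur. Each factor is therefore at most $J=C\max_{i\in I}Y_i$, and the sum is at most $J(J+1)\cdots(J+k-1)$. Since $k\le2dj\le2d\lambda$,
\[
\lambda^{-k}(J+k)^k\le(2d+J/\lambda)^{2dj}\le(2d)^{2dj}e^{J}.
\]
This gives (\ref{der}).
\end{proof}

\subsection{The logarithmic derivative and thinned states}

Integration by parts gives $\int(\nabla_xg+2b_Ng)\,d\mu_N^{[1]}=0$ for $g\in\cD^{[1]}$. By Lemma \ref{L3} there is thus a unique $b$, locally in every $L^p(\mu^{[1]})$, such that $\la b_N,g\ra\to\la b,g\ra$ and
\begin{equation}\label{ibp}
\int(\nabla_xg+2bg)\,d\mu^{[1]}=0,\qquad g\in\cD^{[1]}.
\end{equation}
It is invariant under simultaneous translations of $x$ and $\eta$. Let $b_i$ be the value of $b$ when particle $i$ is the tagged one. Applying (\ref{ibp}) to each particle, we get
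\begin{equation}\label{gen}
\cE^{[j]}(g,g')=-\la\cL g,g'\ra,\qquad\cL=\sum_i\Big(\frac12\Delta_i+b_i\cdot\nabla_i\Big),
\end{equation}
for $g,g'\in\cD^{[j]}$. Since $\cL g\in L^2(\mu^{[j]})$, all the forms $\cE^{[j]}$ are closable.

Let $\Lambda_R=[-R,R]^d$. Choose smooth $\chi,\bar\chi\ge0$ with $\chi^2+\bar\chi^2=1$, such that $\chi=1$ on $\Lambda_{R-1}$, $\chi=0$ outside $\Lambda_R$, and $|\nabla\chi|+|\nabla\bar\chi|\le C$. Keep each particle $x$ of $\xi$ independently with probability $\chi(x)^2$. Denote the resulting configuration by $\hat\xi$, and its law under $\mu$ by $\hat\mu_R$. For a function $u$ on $\mM_j$ put
\begin{equation}\label{bar}
\bar u(x,\eta)=\prod_{l\le j}\chi(x_l)^2\;\E_{\rm thin}[u(x,\hat\eta)],
\quad\text{so that}\quad\int\bar u\,d\mu^{[j]}=\int u\,d\hat\mu_R^{[j]}.
\end{equation}

Apply (\ref{ibp}) to $\bar u$ for smooth $u$. We find that $\hat\mu_R$ satisfies (\ref{ibp}) with $b$ replaced by $\nabla\chi/\chi+\hat b$, where $\hat b$ is the conditional expectation of $b$ given $(x,\hat\eta)$. A finite measure on Euclidean space with square integrable logarithmic derivative has a density whose square root is in $H^1$ (see \cite{Bog}). Hence the $n$-particle part of $\hat\mu_R$, labeled in random order, has a density $\psi_n^2$, where $\psi_n\in H^1(\R^{dn})$ is supported in $\Lambda_R^n$ and
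\[
\nabla_i\psi_n/\psi_n=(\nabla\chi/\chi)(x_i)+\hat b_i .
\]
On $\R^{dn}$ we let $V=\sum_{i<k}v(x_i-x_k)$, and we put
\[
p_n=\int\psi_n^2,\qquad\cH_R=\sum_n\int\Big(\frac12|\nabla\psi_n|^2+V\psi_n^2\Big).
\]
Let $E_n^D$ and $\Psi_n^D$ be the ground state energy and the ground state of $n$ particles in $\Lambda_{R+1}$ with Dirichlet boundary condition.

\begin{lem}\label{L4}
We have
\begin{equation}\label{exc}
0\le\cH_R-\sum_np_nE_n^D\le CR^{d-1}.
\end{equation}
Moreover $b_N\to b$ locally strongly.
\end{lem}

\begin{proof}
The first inequality is the variational principle. Set
\[
e=\frac12\int_{x\in[0,1]^d}\big(|b|^2+\la v(x-\cdot),\eta\ra\big)\,d\mu^{[1]}.
\]
The same expression with $b_N$ and $\mu_N$ equals $E_N/L^d$. Its potential part converges and its kinetic part is lower semicontinuous, so $e\le\liminf E_N/L^d$. By Jensen's inequality the kinetic part of $\cH_R$ is at most $\frac12\int|\nabla\chi+\chi b|^2d\mu^{[1]}$. Thinning lowers the potential energy. Translation invariance therefore gives
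\begin{equation}\label{up}
\cH_R\le e(2R)^d+CR^{d-1}.
\end{equation}

Let $\ell=2R+2+R_0$. The torus contains $\lfloor L/\ell\rfloor^d$ translates of $\Lambda_{R+1}$ at mutual distance at least $R_0$. Assign to them independent numbers $n_1,n_2,\dots$ with law $(p_n)$. A product of Dirichlet ground states, together with (\ref{add}), shows that
\[
E_N\le\sum_kE_{n_k}^D+C\Big(N-\sum_kn_k\Big)_+ .
\]
Since $\sum_nnp_n\ge\rho(2R-2)^d$, the law of large numbers yields
\begin{equation}\label{low}
\ell^d\limsup_NE_N/L^d\le\sum_np_nE_n^D+CR^{d-1}.
\end{equation}
Letting $R\to\infty$ in (\ref{up}) and (\ref{low}) shows that $E_N/L^d\to e$. The same two inequalities now give (\ref{exc}). The kinetic parts also converge, so the local $L^2$ norms of $b_N$ converge to those of $b$.
\end{proof}

\begin{lem}\label{L5}
For each $a\in(\R^d)^j$, $r_N^a$ converges locally strongly to a function $r^a\ge0$, and
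\begin{equation}\label{RN}
\int g\,(r^a)^2\,d\mu^{[j]}=\int g(x-a,\eta)\,d\mu^{[j]},\qquad g\in\cD^{[j]}.
\end{equation}
If $A$ has a $C_c^\infty$ kernel, then $\gamma_N(A)$ converges strongly to
\begin{equation}\label{glim}
\gamma(A)=\int\sS\big(A(x,x+a)\,r^a\big)\,da .
\end{equation}
\end{lem}

\begin{proof}
By Lemmas \ref{L1} and \ref{L4}, the vector $b_N^{[j]}=\nabla_x\log\Psi$ on $\mM_j$ converges locally strongly. Approximate it on a large compact set by a vector $g$ with components in $\cD^{[j]}$. For compact $\Lambda\subset(\R^d)^j$,
\[
\int_{x\in\Lambda}|b_N^{[j]}-g|(x+sa,y)\,d\mu_N^{[j]}
=\int_{x\in\Lambda+sa}|b_N^{[j]}-g|\,(r_N^{-sa})^2\,d\mu_N^{[j]}.
\]
By Lemma \ref{L3} this is small, uniformly in $s\in[0,1]$ and large $N$. So $\log r_N^a=\int_0^1a\cdot b_N^{[j]}(x+sa,y)ds$ is locally approximated in $L^1$ by $\int_0^1a\cdot g(x+sa,y)ds\in\cD^{[j]}$. As $g$ improves, these approximants are locally Cauchy in $L^1(\mu^{[j]})$. By (S1), $r_N^a$ converges locally strongly, and (\ref{RN}) passes to the limit from finite $N$. Finally, Lemma \ref{L3} allows us to approximate the integral over $a$ by Riemann sums uniformly in $N$, which gives (\ref{glim}).
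\end{proof}

\subsection{Dynamics of the thinned states}

For each $n$ with $p_n>0$, the closure of $\frac12\int|\nabla u|^2\psi_n^2$ on $C_c^\infty(\R^{dn})$ is a regular, local, conservative Dirichlet form. Its stationary diffusion stays in $\Lambda_R^n$ and solves $dX=dB+(\nabla\psi_n/\psi_n)(X)dt$, by the Fukushima decomposition \cite{FOT}. Choosing $n$ with probability $p_n$, we get a reversible process with law $\hat\P_R$. Lemma \ref{L2} applies to it uniformly in $R$. Following $j$ tagged particles defines a semigroup $e^{-t\hat K_R^{[j]}}$ on $L^2(\hat\mu_R^{[j]})$, with form $\hat\cE_R^{[j]}$. Let $\hat q_R^a$ be the function on $\mM_j$ given by
\[
\hat q_R^a(X^I(0))=\hat\E_R[M_I^a\mid X(0)].
\]

We shall observe this process from a point $z_R\in\Lambda_{R/2}$. Since $\mu$ is translation invariant, this amounts to replacing $\chi$ by $\chi(\cdot+z_R)$.

\begin{lem}\label{L6}
For any choice of the points $z_R$, the hypothesis of {\rm (S2)} holds for $\hat K_R^{[j]}$ as $R\to\infty$. Moreover $\hat q_R^a$ converges locally strongly to a function $q^a\ge0$ that does not depend on this choice.
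\end{lem}

\begin{proof}
We first show that the map (\ref{bar}) sends the domain of $\hat\cE_R^{[j]}$ into $\cF^{[j]}$, with
\begin{equation}\label{avg}
\cE^{[j]}(\bar u,\bar u)+\|\bar u\|^2\le C\big(\hat\cE_R^{[j]}(u,u)+\|u\|^2\big).
\end{equation}
It suffices to take $u$ smooth, compactly supported, and zero for large particle numbers. Then $\bar u\in\cD^{[j]}$. Derivatives in the tagged particles are controlled by $|\nabla\chi^2|\le C\chi$. For an untagged particle $i$,
\[
\nabla_i\E_{\rm thin}[u]=\E_{\rm thin}[\1_{\{i\text{ kept}\}}\nabla_iu]+\E_{\rm thin}[u\,s_i],
\]
where $s_i=2\nabla\chi/\chi$ if $i$ is kept and $s_i=2\nabla\bar\chi/\bar\chi$ otherwise. The $s_i$ are independent and centered, with bounded variance. Bessel's inequality gives $\sum_i|\E_{\rm thin}[us_i]|^2\le C\E_{\rm thin}[u^2]$, and (\ref{avg}) follows.

Let $f,g\in\cD^{[j]}$, $\alpha>0$ and $u_R=(\alpha+\hat K_R^{[j]})^{-1}f$. For large $R$ we have $\chi=1$ near the windows of $f$ and $g$. Then $-\hat K_R^{[j]}g$ is the conditional expectation of $\cL g$ given the kept particles, so
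\[
\la\bar u_R,(\alpha-\cL)g\ra=\la u_R,(\alpha+\hat K_R^{[j]})g\ra=\la f,g\ra .
\]
By (\ref{avg}), $\bar u_R$ is bounded in $\cF^{[j]}$. By (\ref{gen}), its only weak limit point is $(\alpha+K^{[j]})^{-1}f$. Since $\la u_R,f\ra=\la\bar u_R,f\ra$, the Stieltjes transforms of the spectral measures converge. Their total masses agree for large $R$, and the first assertion follows.

For the second, we approximate (\ref{M}) uniformly in $R$. By Lemma \ref{L2} we may multiply the coordinate functions and $U_{(1-s)a}$ by a smooth cutoff in $x$, which turns them into elements of $\cD^{[j]}$. For $g\in\cD^{[j]}$ and large $R$,
\[
\hat\E_R\sum_I|g(X^I(s))-g(X^I(s'))|^2\le2|s-s'|\,\cE^{[j]}(g,g),
\]
so the time integral may be replaced by a Riemann sum. We then truncate each term. All these approximants have uniformly bounded local moments by Lemma \ref{L2}. Thus $M_I^a$ is approximated locally in $L^2$ by finite products $\prod_kg_k(X^I(s_k))$ with bounded $g_k\in\cD^{[j]}$. By (S2), the conditional expectation of such a product converges strongly to the corresponding expression in the semigroup $e^{-tK^{[j]}}$.
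\end{proof}

We next establish the asymptotic Gibbs property. Fix $a\in(\R^d)^j$ and $t\in[0,1]$, and consider paths on $[-1,t+1]$. Let $\omega(s)$ equal $1$ on $[0,t]$, vanish at $-1$ and $t+1$, and be linear in between. Let $\tau_I$ replace $X_I(s)$ by $X_I(s)+\omega(s)a$, and put
\begin{equation}\label{D}
D_I=M_I^a[X(-\,\cdot)]\;\exp\Big(-\int_0^tU_a(X^I(s))ds\Big)\;M_I^a[X(t+\cdot)].
\end{equation}

\begin{lem}\label{L7}
Let $g\in\cD^{[j]}$ and $G_I=g(X^I(0))\,g(X^I(t))$. For each $\delta>0$ the points $z_R$ can be chosen so that
\[
\limsup_{R\to\infty}\Big|\hat\E_R\sum_I\big(G_ID_I-G_I\circ\tau_I^{-1}\big)\Big|\le\delta .
\]
\end{lem}

\begin{proof}
Let $\Q$ have the same law as $\hat\P_R$ at time $-1$, and then evolve as the ground state process of $\Psi_n^D$. Its density with respect to Brownian motion with the same initial law is
\[
\1_{\{X\text{ stays inside }\Lambda_{R+1}^n\}}\;e^{(t+2)E_n^D-\int_{-1}^{t+1}V(X(s))ds}\;\frac{\Psi_n^D(X(t+1))}{\Psi_n^D(X(-1))}.
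\]
The relative entropy of a process $dX=dB+\beta\,ds$ with respect to Brownian motion is at most $\frac12\E\int|\beta|^2ds$ \cite{Fol}. The function $\log\Psi_n^D$ is bounded on $\Lambda_R^n$, and its two contributions cancel by stationarity. Hence (\ref{exc}) gives
\begin{equation}\label{ent}
{\rm Ent}(\hat\P_R\,|\,\Q)\le(t+2)\Big(\cH_R-\sum_np_nE_n^D\Big)\le CR^{d-1}.
\end{equation}
The map $\tau_I$ fixes the endpoints. So the Cameron--Martin formula gives
\begin{equation}\label{CM}
\E_\Q[GD_I]=\E_\Q[G\circ\tau_I^{-1}]
\end{equation}
for every bounded $G$ that vanishes unless the $I$-paths of both $X$ and $\tau_IX$ stay inside $\Lambda_{R+1}$.

Let $O_m(z)$ be the ball with center $z$ and radius $m$, where $m$ is large compared with $R_0$, $|a|$ and the window of $g$. Let $G_I^m$ be $G_I$ multiplied by the indicator of the following event: the $I$-paths stay in $O_m(0)$, at most $m$ particles are in $O_m(0)$ at time $-1$, and $|G_I|+D_I\le m$. Put
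\[
\Phi_0=\sum_I\big(G_I^mD_I-G_I^m\circ\tau_I^{-1}\big),
\]
and let $\Phi_z$ be its translate to $z$. Then $|\Phi_z|\le C_m$, and $\Phi_z$ depends only on the paths that visit $O_{2m}(z)$. Both $|\log D_I|$ and $|\log D_I\circ\tau_I^{-1}|$ are at most $C\sum_{i\in I}Y_i$. By Lemma \ref{L2} we can therefore fix $m$ so that the truncation changes the expectation in the statement by at most $\delta$, for all $R$ and all points of observation.

Choose at least $c_mR^d$ points $z\in\Lambda_{R/2}$ with disjoint balls $O_{2m}(z)$. The transformations occurring in $\Phi_z$ move only paths that lie in $O_{2m}(z)$ before and after the move. They leave the other $\Phi_{z'}$ unchanged. By (\ref{CM}), every nonempty product of distinct $\Phi_z$ has mean zero under $\Q$. Thus $\E_\Q\prod_z(1+\varepsilon_z\Phi_z)=1$ for any constants $\varepsilon_z$.

Take $\varepsilon_z=\pm R^{-1/2}$, with the sign of $\hat\E_R\Phi_z$. For large $R$, the entropy inequality and the bound $\log(1+u)\ge u-u^2$ for $|u|\le1/2$ give
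\[
\sum_z\big(R^{-1/2}|\hat\E_R\Phi_z|-C_m^2R^{-1}\big)\le{\rm Ent}(\hat\P_R\,|\,\Q)\le CR^{d-1}.
\]
Hence $|\hat\E_R\Phi_{z_R}|\le C_m'R^{-1/2}$ for one of the points $z_R$.
\end{proof}

We can now prove fact (i) of the Introduction.

\begin{prop}\label{P1}
If $A$ has a $C_c^\infty$ kernel, then $\gamma(A)\in\cF$.
\end{prop}

\begin{proof}
Let $g\in\cD^{[j]}$, $g^a(x,\eta)=g(x-a,\eta)$ and $T_t=e^{-tK^{[j]}}$. By (\ref{D}), reversibility and the Markov property of $\hat\P_R$,
\[
\hat\E_R\sum_IG_ID_I=\hat\E_R\sum_I(g\hat q_R^a)(X^I(0))\,e^{-\int_0^tU_a(X^I(s))ds}\,(g\hat q_R^a)(X^I(t)).
\]
By Lemma \ref{L2} and H\"older's inequality, deleting the exponential changes this by at most $Ct$. On the other hand, $G_I\circ\tau_I^{-1}=g^a(X^I(0))g^a(X^I(t))$. Lemmas \ref{L6} and \ref{L7} therefore give
\begin{equation}\label{key}
\big|\la gq^a,T_t(gq^a)\ra-\la g^a,T_tg^a\ra\big|\le Ct,\qquad0\le t\le1 .
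\end{equation}
At $t=0$ this says $\int g^2(q^a)^2d\mu^{[j]}=\int(g^a)^2d\mu^{[j]}$ for all $g$. Comparing with (\ref{RN}), we get $q^a=r^a$. Subtracting the identity at $t=0$ from (\ref{key}) yields
\[
\frac1t\la gr^a,(1-T_t)(gr^a)\ra\le\cE^{[j]}(g^a,g^a)+C .
\]
Hence $gr^a\in\cF^{[j]}$. Its norm there is bounded uniformly when $a$ is bounded and $g$ has a fixed window and fixed polynomial bounds.

It remains to sum over the tagged particles. We may assume that the kernel is real. Choose $\varphi\in C_c^\infty((\R^d)^j)$ with $\varphi(x)A(x,x')=A(x,x')$, and $0\le w\in C_c^\infty(\R^d)$ with ${\rm supp}\,\varphi\subset\{w=1\}^j$. Let $Z=1+\la w,\xi\ra$, where $\xi$ consists of all the particles. The sum $\sS(\varphi u)$ has at most $Z^j$ nonzero terms, and $\sum_i|\nabla_iZ|^2\le CZ$. By the Schwarz inequality, the map $u\mapsto Z^{-j}\sS(\varphi u)$ from $\cD^{[j]}$ to $\cD$ extends to a bounded map from $\cF^{[j]}$ to $\cF$. Apply it to $gr^a$ with $g=A(x,x+a)Z^j$. This shows that the integrand of (\ref{glim}) is bounded in $\cF$. It is continuous in $L^2(\mu)$ and compactly supported in $a$, so its integral lies in $\cF$.
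\end{proof}

\subsection{Estimates for local observables}

We measure operators by their matrices in phase space, in the spirit of \cite{Sjo}, using momentum cells of a large size $\lambda\ge1$. Fix a real $\theta\in C_c^\infty(\R^d)$ with $\sum_{z\in\Z^d}\theta(\cdot-z)^2=1$, and write $P=-i\nabla/\lambda$. For $(z,k)\in\Z^d\times\Z^d$ let
\[
\pi_{z,k}=\theta(P-k)\,\theta(x-z),\qquad\text{so that}\quad\sum_{z,k}\pi_{z,k}^*\pi_{z,k}=1 .
\]
For $\alpha=(z_l,k_l)_{l\le j}$, let $\pi_\alpha$ be the tensor product and $w_\alpha=\prod_l(1+|k_l|)^{-2d}$. Define
\[
\|A\|_\lambda=\sum_{\alpha,\beta}w_\beta\,\|\pi_\alpha A\pi_\beta^*\|.
\]
This norm is continuous on the space of Schwartz kernels. Let $\cA_j$ be the completion, in which $C_c^\infty$ kernels are dense. It contains every bounded operator with $\|A\|_\lambda<\infty$, because the partial sums of
\begin{equation}\label{exp}
A=\sum_{\alpha,\beta}\pi_\alpha^*(\pi_\alpha A\pi_\beta^*)\pi_\beta
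\end{equation}
have Schwartz kernels and converge in this norm. In this subsection constants do not depend on $j$.

\begin{lem}\label{L8}
For $j\le\lambda$, $\ \|\gamma_N(A)\|_{L^2(\mu_N)}\le(C\lambda)^j\|A\|_\lambda$.
\end{lem}

\begin{proof}
By (\ref{exp}) it suffices to bound $\sS u$ for $u=\Psi^{-1}\pi_\alpha^*T\pi_\beta\Psi$ with $\|T\|\le1$. Let $Q_1\times\dots\times Q_j$ and $Q'$ be the supports of the position cutoffs in $\pi_\alpha$ and $\pi_\beta$. The Schwarz inequality gives
\[
\|\sS u\|^2\le\frac{N!}{(N-j)!}\int\prod_l(j+\eta(Q_l))\;\|\pi_\beta\Psi(\cdot,y)\|^2\,dy,
\]
where $\eta$ is the periodic configuration of $y$. Inserting $\prod_l(1+|P_l|^2)^d$ and its inverse between the two factors of $\pi_\beta$, we obtain
\[
\|\pi_\beta\Psi(\cdot,y)\|^2\le C^jw_\beta^2\sum_\kappa\int_{Q'}\lambda^{-2|\kappa|}|\partial^\kappa\Psi(x,y)|^2dx,
\]
with $\kappa$ as in Lemma \ref{L3}. By (\ref{der}),
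\[
\|\sS u\|^2\le C^jw_\beta^2\;\E\Big[\prod_l\big(j+\Xi(0)(Q_l)\big)\sum_I\1_{Q'}(X_I(0))\sum_{i\in I}e^{CY_i}\Big].
\]
The random variable is bounded by a sum of $j$ products. Each has $2j-1$ factors of the form $j+\Xi(0)(Q)$ and one factor $\sum_i\1_Q(X_i(0))e^{CY_i}$, with sets $Q$ of bounded diameter. By Lemma \ref{L1} the former have $L^{4j}$ norm at most $Cj$. By Lemma \ref{L2} the latter is bounded in $L^2$. Hence $\|\sS u\|\le(Cj)^jw_\beta$.
\end{proof}

Thus $\gamma_N$ extends to $\cA_j$. By Lemma \ref{L5} and density, $\gamma_N(A)$ converges strongly to a limit $\gamma(A)$ for all $A\in\cA_j$, and $\gamma$ obeys the same bound.

Let $h=-\frac12\Delta$ on $(\R^d)^j$ and $A(t)=e^{ith}Ae^{-ith}$. Put
\[
\sW^LA=\sum_{k<l\le j}[v_L(x_k-x_l),A]\;\oplus\;\sum_{k\le j}[v(x_k-x_{j+1}),A\otimes1],
\]
which has components of orders $j$ and $j+1$. Define $\sW$ in the same way with $v$ in place of $v_L$. We extend $\gamma_N$ and $\gamma$ additively over components. For a Schwartz kernel $A$, commuting $H_N$ with the observable of $A$ gives
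\begin{equation}\label{heis}
K_N\gamma_N(A)=\gamma_N([h,A])+\gamma_N(\sW^LA).
\end{equation}
For $\sW^LA$, and for multiplication by a $C_c^\infty$ function, formula (\ref{gamma}) agrees with the continuous extension. Indeed, for these operators the partial sums of (\ref{exp}), applied to $\Psi$, converge in the Schwartz space, uniformly in $y$.

Define $\sW_t^L$ by $(\sW_t^LA)(t)=\sW^L(A(t))$, and $\sW_t$ likewise.

\begin{lem}\label{L9}
There is $C_0$ such that the norm $|A|_\lambda=\sum_j(C_0\lambda)^j\|A_j\|_\lambda$ on $\bigoplus_{j\le\lambda}\cA_j$ satisfies, for $|t|\le1/\lambda$,
\[
\|\gamma_N(A(t))\|\le|A|_\lambda,\qquad|\sW_t^LA|_\lambda\le C\lambda^2|A|_\lambda .
\]
In the second bound, $A$ has only components of order at most $\lambda-1$. The same bounds hold for $\gamma$ and $\sW_t$, and $\sW_t^LA\to\sW_tA$ as $L\to\infty$.
\end{lem}

\begin{proof}
We claim that for every $m$ and all $s\ge1$,
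\begin{equation}\label{prop}
\|\1_{\{|P-k|>s\}}\pi_{z,k}^*\|+\|\1_{\{|x-z-t\lambda k|>s\}}e^{-ith}\pi_{z,k}^*\|\le C_ms^{-m}.
\end{equation}
The first term is bounded using the rapid decay of the Fourier transform of $\theta$. In the second, insert $\sum_{k'}\theta(P-k')^2$ to the left of $\pi_{z,k}^*$. The terms with $|k'-k|>s/2$ are covered by the first bound. For the others, the convolution kernel of $e^{-ith}\theta(P-k')^2$ has modulus
\[
\Big(\frac\lambda{2\pi}\Big)^d\Big|\int\theta(q)^2e^{i\lambda(q\cdot(x-t\lambda k')-t\lambda|q|^2/2)}dq\Big|.
\]
Since $|t\lambda|\le1$, integration by parts bounds it by $C_m\lambda^d(\lambda|x-t\lambda k'|)^{-m}$ when $|x-t\lambda k'|\ge C$. Young's inequality now gives (\ref{prop}).

For one particle, (\ref{prop}) shows that $\|\pi_{z',k'}e^{-ith}\pi_{z,k}^*\|$ decays faster than any power of $|k'-k|+|z'-z-t\lambda k|$. Multiplying matrices, one particle at a time, we get $\|A(t)\|_\lambda\le C^j\|A\|_\lambda$. With Lemma \ref{L8} this gives the first assertion.

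Next let $u$ be multiplication by $v(x_1-x_2)$ or by $v_L(x_1-x_2)$. It preserves supports in position. Its Fourier transform is a measure whose absolute moments are bounded uniformly in $L$. By (\ref{prop}), for $\beta=((z_1,k_1),(z_2,k_2))$,
\begin{equation}\label{two}
\|\pi_\alpha u(t)\pi_\beta^*\|\le C_m(1+|\alpha-\beta|)^{-m}\big(1+|z_1-z_2+t\lambda(k_1-k_2)|\big)^{-m},
\end{equation}
where the last factor is absent for $v_L$.

The operator $\sW_t^L$ is obtained from $\sW^L$ by replacing each $u$ by $u(-t)$. To multiply $A$ by $u(-t)$ on either side, we insert $\sum\pi^*\pi$ in the affected variables only. When both particles are among the first $j$, the first factor of (\ref{two}) bounds the norm of the product by $C\|A\|_\lambda$. For a new particle $j+1$ there is one more summation, over a cell $(z,k)$. The last factor of (\ref{two}) makes the sum over $z$ bounded, and the weight $(1+|k|)^{-2d}$ does the same for $k$. So the two components of $\sW_t^LA$ have norms at most $Cj^2\|A\|_\lambda$ and $Cj\|A\|_\lambda$, which gives the second bound.

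Finally, $\sW^LA=\sW A$ for a $C_c^\infty$ kernel and large $L$. The last assertion follows by density.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

We first pass to the limit in (\ref{heis}). Let $A$ have a $C_c^\infty$ kernel and let $g\in\cD$. By Lemma \ref{L4} and (S1), $K_Ng\to-\cL g$ strongly. By Proposition \ref{P1} and (\ref{gen}),
\[
\cE(g,\gamma(A))=-\la\cL g,\gamma(A)\ra=\lim_N\la g,K_N\gamma_N(A)\ra=\la g,\gamma([h,A])+\gamma(\sW A)\ra .
\]
Since $\cD$ is dense in $\cF$, $\gamma(A)$ lies in the domain of $K$ and
\begin{equation}\label{heis2}
K\gamma(A)=\gamma([h,A])+\gamma(\sW A).
\end{equation}
As $K$ is closed, this extends to all Schwartz kernels. The next proposition is fact (ii) of the Introduction.

\begin{prop}\label{P2}
Let $f$ be a finite sum of functions $\sS\varphi_j$ with $\varphi_j\in C_c^\infty((\R^d)^j)$, $0\le j\le j_0$. The spectral measure $\sigma_N$ of $f$ for $K_N$ converges weakly to the spectral measure $\sigma$ of $f$ for $K$.
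\end{prop}

\begin{proof}
For a Schwartz kernel $A$, differentiate $e^{i(t-s)K}\gamma(A(s))$ in $s$ and use (\ref{heis2}). This gives
\[
e^{itK}\gamma(A)=\gamma(A(t))+i\int_0^te^{i(t-s)K}\gamma\big((\sW_sA)(s)\big)\,ds .
\]
For $0\le t\le1/\lambda$ the identity extends by density to all $A\in\cA_j$ with $j\le\lambda-1$.

Now let $A$ be the direct sum of the operators of multiplication by $\varphi_j$. Then $\gamma(A)=f$, and $\gamma_N(A)=f$ for large $N$. By (\ref{prop}) and the compact supports of the $\varphi_j$, we have $|A|_\lambda\le C_f\lambda^{j_0}$. Take $n\ge j_0$ and $\lambda=2n$, and iterate $n$ times:
\begin{equation}\label{dyson}
e^{itK}f=\sum_{l<n}i^l\int_{0<s_1<\dots<s_l<t}\gamma\big((\sW_{s_l}\cdots\sW_{s_1}A)(t)\big)\,ds+\mathcal R_n .
\end{equation}
By Lemma \ref{L9},
\[
\|\mathcal R_n\|\le\frac{(C\lambda^2t)^n}{n!}|A|_\lambda\le C_f(2n)^{j_0}(4eCnt)^n .
\]
For small $t>0$ choose $n=\lfloor c/t\rfloor$, with $c\le1/2$ so small that $4eCc\le e^{-2}$. Then $t\le1/\lambda$ and $\|\mathcal R_n\|\le C_fe^{-c/t}$.

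By (\ref{heis}), the same expansion and the same bound hold with $K_N,\gamma_N,\sW^L$ in place of $K,\gamma,\sW$. Take inner products with $f$. For fixed $t$, each term of the finite sum converges as $N\to\infty$, by Lemma \ref{L9} and dominated convergence.

The first moments $\la f,K_Nf\ra$ are bounded, so $\{\sigma_N\}$ is tight. For any limit point $\sigma'$, the function $F(z)=\int e^{izE}(\sigma'-\sigma)(dE)$ therefore satisfies
\[
|F(t)|\le C_fe^{-c/t}\qquad\text{for small }t>0 .
\]
Both measures live on $[0,\infty)$. So $F$ is bounded and analytic in the upper half-plane, and continuous up to its boundary. Unless such a function vanishes identically, it satisfies $\int_\R(1+t^2)^{-1}\log|F(t)|\,dt>-\infty$ \cite{Koo}. Here the integral diverges at $t=0$. Hence $F=0$ and $\sigma'=\sigma$.
\end{proof}

The functions $f$ of Proposition \ref{P2} include all polynomials in the variables $\la\varphi,\xi\ra$, $\varphi\in C_c^\infty(\R^d)$. These are dense in $L^2(\mu)$ by Lemma \ref{L1}, so (S2) applies to $K_N$.

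\begin{proof}[Proof of Theorem \ref{T1}]
We use the following result of Ma and R\"ockner \cite[Section 4]{MR}. Let a probability measure on $\mM$ have locally finite mean. If the gradient form is closable on the cylinder functions $F(\la\varphi_1,\xi\ra,\dots,\la\varphi_k,\xi\ra)$, with $F\in C_b^\infty$ and $\varphi_l\in C_c^\infty$, then its closure is a local quasi-regular Dirichlet form, associated with a conservative diffusion.

We check that cylinder functions are dense in $\cF$. Let $g\in\cD$ have window $\Lambda$. Choose $0\le w\in C_c^\infty$ equal to $1$ near $\Lambda$, and $\phi\in C_c^\infty(\R)$ equal to $1$ near $0$. Then $\phi(\la w,\xi\ra/n)g\to g$ in $\cF$. On the support of this cutoff the number of particles in $\{w=1\}$ is bounded. There, by inclusion and exclusion, $g$ is a finite sum of terms $\sS\varphi_j$ with $\varphi_j$ smooth and supported in $\Lambda^j$. Approximate each $\varphi_j$ in $C^1$ by sums of tensor products supported in $\{w=1\}^j$. Together with the cutoff, this gives cylinder functions converging in $\cF$. The first assertion of the theorem follows.

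For $\varphi\in C_c^\infty(\R^d)$, the Lyons--Zheng decomposition writes an increment of $\la\varphi,\Xi(\cdot)\ra$ under $\P_N$ as the mean of a forward and a backward martingale increment. Each has quadratic variation $\int\la|\nabla\varphi|^2,\Xi(u)\ra du$. By the Burkholder inequality and Lemma \ref{L1},
\[
\E|\la\varphi,\Xi(t)\ra-\la\varphi,\Xi(s)\ra|^4\le C|t-s|^2 .
\]
Applied to a suitable countable family of $\varphi$, this shows that $\{\P_N\}$ is tight on $C([0,\infty),\mM)$.

Multiplication by a bounded element of $\cD$ preserves strong convergence. By (S2), for bounded $f_0,\dots,f_n\in\cD$ and $t_1,\dots,t_n\ge0$,
\[
\int f_0e^{-t_1K_N}f_1\cdots e^{-t_nK_N}f_n\,d\mu_N\to\int f_0e^{-t_1K}f_1\cdots e^{-t_nK}f_n\,d\mu .
\]
So every limit point has the finite-dimensional distributions of the stationary diffusion of $(\cE,\cF)$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

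\begin{proof}[Proof of Theorem \ref{T2}]
The convergence of $\gamma_N(A)$ was shown after Lemma \ref{L8}. The rest of (i) follows by comparing (\ref{heis}) with (\ref{heis2}) and using Lemma \ref{L9}. Part (ii) follows from Proposition \ref{P2} and (S2). For the correlation functions, apply it repeatedly with $F(E)=e^{it_kE}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Every subsequence has a further subsequence along which (\ref{conv}) holds. By Theorem \ref{T1}, $\P_N$ converges along it to the law of a reversible diffusion that is determined by $\mu$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AHS} S. Albeverio, R. H{\o}egh-Krohn and L. Streit, Energy forms, Hamiltonians, and distorted Brownian paths, J. Math. Phys. 18 (1977), 907--917.
\bibitem{AKR} S. Albeverio, Yu. G. Kondratiev and M. R\"ockner, Diffeomorphism groups and current algebras: configuration space analysis in quantum theory, Rev. Math. Phys. 11 (1999), 1--23.
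\bibitem{Ara} H. Araki, Hamiltonian formalism and the canonical commutation relations in quantum field theory, J. Math. Phys. 1 (1960), 492--504.
\bibitem{BDM} G. Bellot, D. Dereudre and M. Ma\"{\i}da, DLR equations for the superstable Bose gas at any temperature and activity, arXiv:2410.10225.
\bibitem{Bog} V. I. Bogachev, {\it Differentiable Measures and the Malliavin Calculus}, Amer. Math. Soc., 2010.
\bibitem{BR} O. Bratteli and D. W. Robinson, {\it Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.
\bibitem{Fol} H. F\"ollmer, Time reversal on Wiener space, Lecture Notes in Math. 1158, Springer, 1986, 119--129.
\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, {\it Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.
\bibitem{GGPS} G. A. Goldin, J. Grodnik, R. T. Powers and D. H. Sharp, Nonrelativistic current algebra in the $N/V$ limit, J. Math. Phys. 15 (1974), 88--100.
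\bibitem{GKR} M. Grothaus, Yu. G. Kondratiev and M. R\"ockner, $N/V$-limit for stochastic dynamics in continuous particle systems, Probab. Theory Related Fields 137 (2007), 121--160.
\bibitem{KT} M. Katori and H. Tanemura, Markov property of determinantal processes with extended sine, Airy, and Bessel kernels, Markov Process. Related Fields 17 (2011), 541--580.
\bibitem{KO} Y. Kawamoto and H. Osada, Dynamical universality for random matrices, Partial Differ. Equ. Appl. 3 (2022); arXiv:2107.10752.
\bibitem{Koo} P. Koosis, {\it The Logarithmic Integral I}, Cambridge Univ. Press, 1988.
\bibitem{KS} K. Kuwae and T. Shioya, Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry, Comm. Anal. Geom. 11 (2003), 599--673.
\bibitem{LR} O. E. Lanford and D. Ruelle, Observables at infinity and states with short range correlations in statistical mechanics, Comm. Math. Phys. 13 (1969), 194--215.
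\bibitem{LZ} T. J. Lyons and W. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, Ast\'erisque 157--158 (1988), 249--271.
\bibitem{MR} Z.-M. Ma and M. R\"ockner, Construction of diffusions on configuration spaces, Osaka J. Math. 37 (2000), 273--314.
\bibitem{MM} D. Masson and W. K. McClary, Classes of $C^\infty$ vectors and essential self-adjointness, J. Funct. Anal. 10 (1972), 19--32.
\bibitem{Men} R. Menikoff, The Hamiltonian and generating functional for a nonrelativistic local current algebra, J. Math. Phys. 15 (1974), 1138--1152.
\bibitem{Nel} E. Nelson, Construction of quantum fields from Markoff fields, J. Funct. Anal. 12 (1973), 97--112.
\bibitem{OT} H. Osada and H. Tanemura, Strong Markov property of determinantal processes with extended kernels, Stochastic Process. Appl. 126 (2016), 186--208.
\bibitem{Sjo} J. Sj\"ostrand, An algebra of pseudodifferential operators, Math. Res. Lett. 1 (1994), 185--192.
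\bibitem{Spo} H. Spohn, Interacting Brownian particles: a study of Dyson's model, in {\it Hydrodynamic Behavior and Interacting Particle Systems}, IMA Vol. Math. Appl. 9, Springer, 1987, 151--179.
\end{thebibliography}
\end{document}
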